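# Exact tail asymptotics for cancel-on-start redundancy systems with heavy-tailed job sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact tail asymptotics of the steady-state waiting time and response time under cancel-on-start redundancy-$d$ scheduling, with $N$ first-come first-served servers and regularly varying job sizes of index $-\nu$. The results cover every $d$, every $\nu>1$ and every stable load $\rho$, and contain the $GI/G/N$ queue as the case $d=N$. Let $k=\lfloor\rho\rfloor$ and $m=\min\{d,N-k\}$. At non-integer loads, the waiting time tail was known to lie between two multiples of the $m$th power of the residual job size tail. We prove that the ratio converges and give its limit as an explicit integral. The same formula holds at integer loads with $d\le N-k$. At the remaining integer loads, under a tail condition on the interarrival times, the tail index is $-(\nu-1)\min\{m+1,\nu m\}$, and we again obtain exact asymptotics. The way in which long waits arise at these loads changes at $m(\nu-1)=1$.

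## 1. Introduction

Replicating a job over several servers is a common way to protect it against long queues in a computer cluster [4]. This protection matters most when job sizes are heavy-tailed, since one job may then occupy a server for a very long time. A basic question is how likely a long wait remains.

#### Redundancy scheduling

Under cancel-on-start (c.o.s.) redundancy-$d$ scheduling, a job places replicas at $d$ out of $N$ first-come first-served (FCFS) servers, sampled uniformly at random. When one replica enters service, the others are removed. In effect the job joins the sampled server with the least workload [1]. The choice $d=1$ gives random routing, and $d=N$ gives the $GI/G/N$ queue.

#### Tail behavior

Take the mean interarrival time as the time unit. Let $B$ be the job size, $\rho=\mathbb E[B]<N$ the load and $W$ the steady-state waiting time. Write $\bar F(x)=\mathbb P(B>x)$ and $G(x)=\int_x^\infty\bar F(u)\,du$, and suppose that $\bar F$ is regularly varying with index $-\nu<-1$. For one server it is classical that $\mathbb P(W>x)\sim G(x)/(1-\rho)$ [17].

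With more servers, the tail depends on $k=\lfloor\rho\rfloor$, as conjectured by Whitt [18]. Foss and Korshunov [6] found the exact asymptotics for the $GI/G/2$ queue with $\rho\neq1$. In [7] they showed that, for the $GI/G/N$ queue with non-integer load, the tail is of order $G(x)^{N-k}$ and is caused by $N-k$ big jobs. They also outlined how a deterministic model might yield exact asymptotics, offering this as a hint and not as a proof. Raaijmakers, Borst and Boxma [15] extended the bounds to redundancy-$d$. For non-integer $\rho$ their main theorem gives
$$c_1G(x)^m\le \mathbb P(W>x)\le c_2G(x)^m,\qquad m=\min\{d,N-k\}.\tag{1}$$

Less is known at integer loads. Blanchet and Murthy [3] treated the $GI/G/2$ queue with $\rho=1$. They found the order of the tail for $\nu>2$, and for $\nu<2$ when $\bar F(x)\sim cx^{-\nu}$. They also identified two competing causes of a long wait: two big jobs, or one much bigger job combined with random fluctuations at the other server. The recent exact results for the $M/G/N$ queue in [12, 13] concern size-based preemptive policies and not FCFS.

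In this paper we replace (1) by an asymptotic equality and extend it to all stable loads. Call the load *critical* if $\rho=k$ and $d>N-k$. Theorem 1 gives the exact asymptotics at non-critical loads, and Theorem 2 at critical loads. To our knowledge, Theorem 1 is new even for the $GI/G/N$ queue with general $N$. Theorem 2 appears to give the first exact asymptotics at a critical load, and for $N\ge3$ the first determination of the tail index there. Table 1 gives an overview.

| Load | Earlier results | Tail index of $W$ | Exact asymptotics |
|---|---|---|---|
| non-critical | order [7, 15]; exact for $d=1$ or $N=2$ [17, 6] | $-m(\nu-1)$ | Theorem 1 |
| critical, $m(\nu-1)<1$ | order for $N=2$ and Pareto-type tails [3] | $-\nu m(\nu-1)$ | Theorem 2 i) |
| critical, $m(\nu-1)=1$ | none | $-\nu$ | Theorem 2 ii) |
| critical, $m(\nu-1)>1$ | order for $N=2$ [3] | $-(m+1)(\nu-1)$ | Theorem 2 iii) |

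*Table 1. The waiting time tail under c.o.s. redundancy-$d$ scheduling.*

The proofs do not use the bounds of [3, 7, 15]. They rest on one pathwise comparison lemma, a discrete relative of the Lipschitz property of reflection maps [10]. At non-critical loads we carry out the plan suggested in [7]; a similar several-big-jumps analysis of fluid queues appears in [19].

Section 2 describes the model. Sections 3 and 4 treat non-critical and critical loads, Section 5 gives examples, and Section 6 concludes. Appendix A develops the pathwise estimates, and Appendices B and C prove the propositions behind the two theorems.

## 2. Model description and preliminaries

Jobs are labelled by $n\in\mathbb Z$. Job $n$ has size $B_n$, and $A_n$ is the time until the next arrival. These are two independent i.i.d. sequences, with $\mathbb E[A]=1$ and $\rho=\mathbb E[B]<N$. The job size distribution $F$ has a regularly varying tail of index $-\nu<-1$. We put
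$$\alpha=\nu-1,\qquad\beta=\min\{\nu,2\},\qquad K=(N+2)\nu .$$
Karamata's theorem gives $G(x)\sim x\bar F(x)/\alpha$. We use this theorem and Potter's bounds freely [2]. The letter $C$ denotes constants that may depend on the model and on accuracy parameters, but not on $x$, $y$, or the labels and sizes of particular jobs.

Let $D_1(n)\le\dots\le D_N(n)$ be the workloads seen by job $n$, and let $I_n$ be the rank of the server it joins. The ranks are i.i.d. and independent of the $A_n$ and $B_n$, with
$$p_i=\mathbb P(I=i)=\binom{N-i}{d-1}\Big/\binom Nd,\qquad \bar p_i=\mathbb P(I>i).$$
As in [15], we have the Kiefer–Wolfowitz type recursion
$$D(n+1)=\operatorname{sort}\big((D(n)+B_ne_{I_n}-A_n\mathbf 1)^+\big).\tag{2}$$
Since $I\le N-d+1$ and $p_i$ is non-increasing,
$$\bar p_i\le 1-i/j\qquad(0\le i\le j,\ \ N-d+1\le j\le N).\tag{3}$$
If $d\ge2$ then $p_1>p_2$, so (3) is strict for $0<i<j$.

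Write $\Sigma_j(n)=D_1(n)+\dots+D_j(n)$, and allow workloads and sizes to be $+\infty$. Three properties follow directly from (2).

* **(P1)** The state is non-decreasing in the initial state and in the job sizes. Raising all initial workloads by $h$ raises later workloads by at most $h$.
* **(P2)** For $j\ge N-d+1$, the *$j$-server system* is (2) in dimension $j$ with the same $A_n,B_n,I_n$. Started from the $j$ lowest workloads, it dominates $(D_1,\dots,D_j)$, with equality if the other workloads are infinite.
* **(P3)** $\Sigma_j(n+1)\le\Sigma_j(n)+B_n$, and $\Sigma_{j-1}(n+1)\le\Sigma_j(n)$ whatever the size $B_n$.

The steady state is the increasing limit obtained by starting empty at time $-t$ and letting $t\to\infty$ [14]. It is finite by (13) below. The waiting time is $W=D_{I_0}(0)$ and the response time is $R=W+B_0$. We say that job $-n$ has *age* $n$.

Put $r=m+1$ if the load is critical and $r=m$ otherwise. Then
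$$N-m+1=\max\{N-d+1,\,k+1\},\qquad N-r+1=\max\{N-d+1,\,\lceil\rho\rceil\}.\tag{4}$$
Let $\kappa=N-r$ and $q=\bar p_\kappa=\binom rd/\binom Nd$, so that $q=0$ unless $r=d$. For $t>0$ and $z\in(0,\infty)^r$ define
$$\zeta=(1-q)\rho t-\kappa(1+t),\qquad \chi=q\rho t-\sum_{i=1}^r(1+t-z_i)^+,$$
$$\psi(t,z)=(1-q)\,1\{\zeta>0\text{ and }\zeta+\chi>0\}+q\,1\{\chi>0\text{ or }\zeta+\chi>0\}.$$
The pre-factor in our results is
$$C_*=\frac{\nu\alpha^r}{(r-1)!}\int_0^\infty\!\!\int_{(0,\infty)^r}\psi(t,z)\,z_r^{-1}\prod_{i=1}^r z_i^{-\nu}\,dz\,dt.\tag{5}$$

**Lemma 1.** *We have $C_*>0$. If the load is non-critical, or if $m\alpha>1$, then $C_*<\infty$.*

*Proof.* If all $z_i>1+t$, then $\chi=q\rho t$, which is positive when $q>0$. When $q=0$ we have $r<d$, so $\kappa<\rho$ by (4), and $\zeta>0$ for large $t$. Hence $C_*>0$.

Next, $\psi>0$ forces $\sum_i(1+t-z_i)^+<\theta t$, where $\theta=\max\{q\rho,\rho-\kappa\}$. Note that $q\le1/N$ unless $\kappa=0$. At a non-critical load, (4) gives $\theta<1$. Then all $z_i>1+(1-\theta)t$, and the inner integral in (5) is $O((1+t)^{-r\alpha-1})$. At a critical load $\theta=1$. Then all $z_i>1$ and at most one $z_i$ is below $t/2$, so the inner integral is $O((1+t)^{-m\alpha})$. ∎

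## 3. Non-critical loads

**Theorem 1.** *If $\rho$ is not an integer, or if $d\le N-k$, then*
$$\mathbb P(W>x)\sim C_*\,G(x)^m\qquad\text{as }x\to\infty .$$

Call job $-n$ *$\delta$-big* if $B_{-n}>\delta(x+n)$, and let $\mathcal N_\delta$ be the number of such jobs. Let $E_{\delta,T}$ be the event that $\mathcal N_\delta=r$ and all $\delta$-big jobs have age at most $Tx$. The following proposition holds at every load and is proved in Appendix B. The constant $\epsilon_*\in(0,1)$ is fixed in Lemma 6.

**Proposition 1.**

i) *$\mathbb P(W>x,\ \mathcal N_{\epsilon_*}<m)=O(x^{-K})$.*

ii) *The limit $C_{\delta,T}=\lim_{x\to\infty}\mathbb P(W>x,E_{\delta,T})/G(x)^r$ exists, and increases to $C_*$ as $\delta\downarrow0$ and $T\uparrow\infty$.*

iii) *For each $\delta>0$, $\limsup_{x\to\infty}\mathbb P(W>x,\ \mathcal N_\delta\ge r)/G(x)^r$ is finite and at most $C_*$.*

*Proof of Theorem 1.* Here $r=m$ and $x^{-K}=o(G(x)^m)$. Parts i) and iii) give the upper bound, and part ii) gives the lower bound. ∎

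Formula (5) can be read as follows, with time and work measured in units of $x$. The last of $r$ big jobs arrived a time $t$ ago, and at that moment the big jobs had residual sizes $z_1,\dots,z_r$. Since then, a fraction $q$ of the work has been forced onto the $r$ blocked servers. The quantities $\chi$ and $\zeta$ are the surpluses of work, at the blocked and at the free servers respectively, over what is needed to hold them at level 1.

The two terms of $\psi$ correspond to the two scenarios described in [15]. In the first term all workloads have become large. In the second the arriving job samples only blocked servers. If $d=m<N$, both terms contribute precisely when $(1-q)\rho>\kappa$.

**Corollary 1.** *If $\rho$ is not an integer and $d>N-k$, then $\mathbb P(W>x)$ is asymptotically equal to the waiting time tail in the $GI/G/N$ queue.*

*Proof.* For all such $d$ we have $r=N-k$ and $q=0$, so $C_*$ does not depend on $d$. ∎

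Thus $N-k$ replicas attain the tail index of full replication, and one more replica also attains its pre-factor.

## 4. Critical loads

In this section $\rho=k$ and $d>m=N-k$. As in [3], we assume
$$\mathbb P(A>x)=o(\bar F(x)).\tag{6}$$
Let $\xi_n=B_n-kA_n$, which has mean zero. Let $Z_0=0$ and $Z_{n+1}=(Z_n+\xi_n)^+$. We define a time scale $\tau(y)$ and a process $X$ as follows.

* If $\nu<2$, then $\tau(y)=1/\bar F(y)$, and $X$ is the zero-mean $\nu$-stable Lévy process with Lévy measure $\nu u^{-\nu-1}du$ on $(0,\infty)$.
* If $\nu\ge2$, then $\tau(y)=y^2/\mathbb E[\xi^2;|\xi|\le y]$, and $X$ is standard Brownian motion.

In both cases $\tau$ is regularly varying with index $\beta$, and for $\nu\ge2$ we have $\tau(y)\bar F(y)\to0$. The functional limit theorem ([5, Section XVII.5], [16]) states that $y^{-1}\sum_{n\le t\tau(y)}\xi_n$ converges weakly to $X_t$ in the Skorokhod topology. With $\bar X=\sup_{t\le1}X_t$, put
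$$V(y)=\frac{\mathbb E\big[\bar X^{\beta m\alpha}\big]}{m!}\,G(\tau(y))^m .$$
The moment is finite if $\nu\ge2$ or $m\alpha<1$, which are the only cases in which $V$ is used.

**Theorem 2.** *Let the load be critical and let (6) hold. Then, as $x\to\infty$:*

i) *if $m(\nu-1)<1$,*
$$\mathbb P(W>x)\sim V(kx);$$

ii) *if $m(\nu-1)=1$,*
$$\mathbb P(W>x)\sim\frac{\bar F(kx)}{m!}\int_x^{1/\bar F(x)}G(t)^m\,dt+1\{m=1\}\,V(kx);$$

iii) *if $m(\nu-1)>1$,*
$$\mathbb P(W>x)\sim C_*\,G(x)^{m+1}+1\{m=1\}\,V(kx).$$

The proof splits according to how long $m$ servers have been blocked. Call job $-n$ *persistent* if $B_{-n}>\epsilon_*n$. Since $\mathbb E[B]<\infty$, there are finitely many persistent jobs. Let $\Theta$ be the age of the $m$th oldest one, with $\Theta=0$ if there are fewer than $m$. Put
$$\mu(n)=\frac{\bar F(n)G(n)^{m-1}}{(m-1)!},\qquad \Phi_T(x,y)=\sum_{n>Tx}\mu(n)\,\mathbb P(Z_{n-1}>y),\qquad H(x)=\bar F(x)\int_x^{1/\bar F(x)}G(t)^m\,dt .$$
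The next three propositions are proved in Appendix C.

**Proposition 2.** *For each $T\ge1$ there is $\delta>0$ such that $\mathbb P(W>x,\ \Theta\le Tx,\ \mathcal N_\delta\le m)=o(G(x)^{m+1})$.*

**Proposition 3.** *For each $\eta\in(0,1/4)$ there is $C_\eta$ such that, for every $T\ge2/\eta$ and all sufficiently large $x$,*
$$\mathbb P(W>x,\Theta>Tx)\le(1-2\eta)^{-m\nu}\,\Phi_T(x,(1-\eta)kx)+C_\eta T^{-m\alpha}H(x),$$
$$\mathbb P(W>x,\Theta>Tx)\ge(1+3\eta)^{-m\nu}\,\Phi_T(x,(1+\eta)kx)-C_\eta T^{-m\alpha}H(x).$$

**Proposition 4.** *Fix $T\ge1$ and $\lambda\in[k/2,2k]$, and let $y=\lambda x\to\infty$.*

i) *If $m\alpha<1$, then $\Phi_T(x,y)\sim V(y)$ and $H(x)=O(V(y))$.*

ii) *If $m\alpha=1$, then $\Phi_T(x,y)\sim\lambda^{-\nu}H(x)/m!+1\{m=1\}V(y)$.*

iii) *If $m\alpha>1$, then $H(x)=O(G(x)^{m+1})$ and*
$$\Phi_T(x,y)=1\{m=1\}(1+o(1))V(y)+O\big(T^{1-m\alpha}G(x)^{m+1}\big),$$
*where the implied constant does not depend on $T$.*

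*In cases i) and ii), $G(x)^{m+1}=o(H(x))$.*

*Proof of Theorem 2.* Consider first $\mathbb P(W>x,\Theta\le Tx)$. By Propositions 2 and 1 iii), it is $O(G(x)^{m+1})$, which is negligible in cases i) and ii). In case iii) it is at most $(C_*+o(1))G(x)^{m+1}$.

For a lower bound, let $\delta\le\epsilon_*/2$ and $T\ge1$. On $E_{\delta,T}$, a job of age $n>Tx$ has size at most $2\delta n$, so it is not persistent. Hence $\Theta\le Tx$ on this event, and Proposition 1 ii) gives the lower bound $(C_{\delta,T}+o(1))G(x)^{m+1}$.

Now add the estimates of Propositions 3 and 4 for $\mathbb P(W>x,\Theta>Tx)$. In each case $H(x)$ is at most a constant times the claimed asymptotic expression. By regular variation, replacing $k$ by $(1\pm\eta)k$ changes the main terms by a factor $1+O(\eta)$. Let $x\to\infty$, then $T\to\infty$ and $\delta\to0$, and finally $\eta\to0$. ∎

The threshold has a simple heuristic explanation. The probability that $m$ servers have been blocked for a time $t$ is of order $G(t)^m$. Meanwhile the other $k$ servers are critically loaded and do not drain a backlog. One further job of size $kx$ therefore produces a long wait, and it arrives with probability about $t\bar F(kx)$. If $m\alpha>1$, the product $tG(t)^m$ decreases and blocking times of order $x$ dominate. If $m\alpha<1$, it increases and the much longer time scale $1/\bar F(x)$ dominates. At the threshold, all scales in between contribute.

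**Corollary 2.** *Under the assumptions of Theorem 1 or Theorem 2,*
$$\mathbb P(R>x)\sim\mathbb P(W>x)+\bar F(x).$$
*At a critical load, the tail of $W$ is regularly varying with index $-(\nu-1)\min\{m+1,\nu m\}$, and the tail of $R$ with index $-\nu\min\{1,m(\nu-1)\}$.*

*Proof.* All the asymptotic expressions are regularly varying, and the indices can be read off. For the integral in Theorem 2 ii), see the proof of Proposition 4. The tail of a sum of two independent non-negative variables with regularly varying tails is asymptotic to the sum of their tails [5, Section VIII.8]. ∎

**Remark 1.** The response time index $-\min\{m(\nu-1),\nu\}$ obtained in [15] for non-integer loads therefore does not extend to critical loads, unless $m(\nu-1)\ge\nu$. Also, at an integer load, going from $N-k$ to $N-k+1$ replicas strictly improves the tail index of $W$. At non-integer loads it does not.

## 5. Examples

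*Random routing.* For $d=1$ we have $q=1/N$ and $\psi=N^{-1}1\{z_1>1+(1-\rho/N)t\}$. Thus $C_*=1/(N-\rho)$, in agreement with the single-server result.

*High load.* Let $d\ge2$ and $N-1<\rho<N$. Then $\psi$ is the indicator of the region $t>(N-1)/(\rho-N+1)$, $z_1>N+(N-\rho)t$. Integration gives
$$\mathbb P(W>x)\sim\frac1{N-\rho}\,G\Big(\frac{\rho x}{\rho-N+1}\Big).$$
For $N=2$ this is the formula of [6].

*The half-loaded $GI/G/2$ queue.* Let $N=d=2$, $\rho=1$ and $\nu>2$, and put $\sigma^2=\operatorname{Var}(B-A)$. Then $\psi=1\{z_1>1,\ z_2>1,\ t<z_1+z_2-2\}$, and $\bar X$ is distributed as the absolute value of a standard normal variable. Theorem 2 iii) becomes
$$\mathbb P(W>x)\sim\frac{2\nu-3}{\nu-2}\,G(x)^2+\frac{2^{\nu-1}\Gamma(\nu-\frac12)}{\sqrt\pi}\,G\Big(\frac{x^2}{\sigma^2}\Big).$$
This supplies the constants for the two terms found in [3].

## 6. Conclusion and suggestions for further research

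For regularly varying job sizes, Theorems 1 and 2 give the exact tails of the waiting time and response time under c.o.s. redundancy-$d$ scheduling, and in the $GI/G/N$ queue, throughout the stability region. Beyond a finite mean, the interarrival times need only satisfy (6), and only at critical loads.

The bounds of [7, 15] also apply to other subexponential distributions, such as the lognormal and Weibull. We do not improve them there. Further directions are the c.o.s. fork-join model, in which one job can block several servers, and the cancel-on-completion variant.

## References

1. U. Ayesta, T. Bodas, I.M. Verloop. On redundancy-$d$ with cancel-on-start a.k.a. join-shortest-work($d$). *ACM SIGMETRICS Perform. Eval. Rev.* 46(2):24–26, 2018.
2. N.H. Bingham, C.M. Goldie, J.L. Teugels. *Regular Variation.* Cambridge University Press, 1987.
3. J. Blanchet, K. Murthy. Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. *Queueing Systems* 81:301–340, 2015.
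4. J. Dean, L.A. Barroso. The tail at scale. *Commun. ACM* 56(2):74–80, 2013.
5. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
6. S. Foss, D. Korshunov. Heavy tails in multi-server queue. *Queueing Systems* 52:31–48, 2006.
7. S. Foss, D. Korshunov. On large delays in multi-server queues with heavy tails. *Math. Oper. Res.* 37:201–218, 2012.
8. D.A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3:100–118, 1975.
9. D.Kh. Fuk, S.V. Nagaev. Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* 16:643–660, 1971.
10. J.M. Harrison, M.I. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9:302–308, 1981.
11. D.L. Iglehart, W. Whitt. Multiple channel queues in heavy traffic I. *Adv. Appl. Probab.* 2:150–177, 1970.
12. Z. Li, M. Harchol-Balter, A. Scheller-Wolf. SPLIT: SymPathy for Large jobs Improves Tail latency. arXiv:2605.13749, 2026.
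13. Z. Li, M. Harchol-Balter, A. Scheller-Wolf. DynaSPLIT: Strong tail-optimal scheduling for the M/G/n with heavy-tailed job sizes. arXiv:2610.17329, 2026.
14. R.M. Loynes. The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* 58:497–520, 1962.
15. Y. Raaijmakers, S. Borst, O. Boxma. Fork-join and redundancy systems with heavy-tailed job sizes. arXiv:2105.13738, 2021.
16. A.V. Skorokhod. Limit theorems for stochastic processes with independent increments. *Theory Probab. Appl.* 2:138–171, 1957.
17. N. Veraverbeke. Asymptotic behaviour of Wiener–Hopf factors of a random walk. *Stochastic Process. Appl.* 5:27–37, 1977.
18. W. Whitt. The impact of a heavy-tailed service-time distribution upon the M/GI/s waiting-time distribution. *Queueing Systems* 36:71–87, 2000.
19. B. Zwart, S. Borst, M. Mandjes. Exact asymptotics for fluid queues fed by multiple heavy-tailed on-off flows. *Ann. Appl. Probab.* 14:903–957, 2004.

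## Appendix A. Preliminary results

For $u\in\mathbb R^j$ and $0\le i<j$, put
$$Q_i(u)=u_{i+1}+\dots+u_j,\qquad g_i(u)=u_{i+1}-u_i,$$
with $u_0=0$ and $Q_j=0$. Call $u$ *ordered* if all $g_i(u)\ge0$. A *block* is a finite set of consecutive jobs.

**Lemma 2 (comparison).** *Let $u(n),v(n)\in\mathbb R^j$, $s_0\le n\le t_0$, be ordered vectors, and let $\delta>0$. Suppose that, for each $i<j$, we have $Q_i(u(s_0)-v(s_0))\le\delta$, and*
$$Q_i(u(t)-u(s))\le Q_i(v(t)-v(s))+\delta$$
*whenever $s<t$ and $g_i(u(n))>\delta$ for all $s<n\le t$. Then $Q_i(u(n)-v(n))\le2j^2\delta$ for all $i$ and $n$.*

*Proof.* Let $z=u-v$ and $M_i=\max_nQ_i(z(n))^+$, so that $M_j=0$. Given $i$ and $t$, let $s\le t$ be the last index with $g_i(u(s))\le\delta$, or $s=s_0$ if there is none. Then $Q_i(z(t))\le Q_i(z(s))+\delta$. Moreover, either $Q_i(z(s))\le\delta$ by the initial condition, or $g_i(z(s))\le\delta$ because $v(s)$ is ordered.

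Now $g_0=Q_0-Q_1$, and $g_i=2Q_i-Q_{i-1}-Q_{i+1}$ for $i\ge1$. Therefore
$$M_0\le M_1+2\delta,\qquad M_i\le\tfrac12(M_{i-1}+M_{i+1})+2\delta\quad(0<i<j).$$
By induction $M_i-M_{i+1}\le(4i+2)\delta$. Summing gives the claim. ∎

**Lemma 3.** *In the $j$-server system, the increment $\Delta_i=Q_i(D(n+1)-D(n))$ satisfies*
$$\Delta_i\ge B_n1\{I_n>i\}-(j-i)A_n,\quad\text{with equality if }g_i(D(n+1))>B_n.\tag{7}$$
*If $g_i(D(n+1))>0$, then $\Delta_i\le B_n-(j-i)A_n$.*

*Proof.* For a sorted vector, $Q_i$ is the largest sum of $j-i$ entries. This gives the inequality in (7).

If $g_i(D(n+1))>0$, the top $j-i$ new workloads are positive. Hence
$$Q_i(D(n+1))=Q_i\big(\operatorname{sort}(D(n)+B_ne_{I_n})\big)-(j-i)A_n,$$
which gives the last assertion. The first term on the right equals $Q_i(D(n))+B_n1\{I_n>i\}$, unless $I_n\le i$ and $D_{I_n}(n)+B_n>D_{i+1}(n)$. In that case the $i$th sorted entry is $D_{i+1}(n)$ and the next one is at most $D_{i+1}(n)+B_n$. So $g_i(D(n+1))\le B_n$. ∎

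Let $\gamma=(\beta-1)/4$. For $\eta\in(0,1)$ put $\epsilon(\eta)=\gamma\eta/(2K)$, which is less than $\eta$. Given $\eta$ and $y$, write $\hat B_n=B_n1\{B_n\le\epsilon(\eta)y\}$. A block is *$(\eta,y)$-regular* if, for all its sub-blocks $J$ and all $0\le i<N$,
$$\Big|\sum_{n\in J}\hat B_n1\{I_n>i\}-\rho\bar p_i|J|\Big|\le\eta(y+|J|),\qquad\sum_{n\in J}A_n\ge|J|-\eta(y+|J|).\tag{8}$$
The next lemma is a standard truncation estimate in the manner of [9].

**Lemma 4.** *A given block of $n\le y^K$ jobs is $(\eta,y)$-regular with probability at least $1-Cy^{-K}$. Under (6), except with probability $Cy^{-K}+n\mathbb P(A>\epsilon(\eta)y)$, all its sub-blocks also satisfy*
$$\sum_{s\in J}A_s\le|J|+\eta(y+|J|).\tag{9}$$

*Proof.* For the lower bound on $\sum A_n$, cap $A_n$ at a large constant. For (9), replace $A_n$ by $A_n1\{A_n\le\epsilon(\eta)y\}$, which accounts for the extra term in the probability. Each one-sided inequality then says that a sum over $J$ of i.i.d. variables $\omega$ is at most $\eta y$. For large $y$ these variables satisfy
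$$\mathbb E[\omega]\le-\eta/2,\qquad\omega\le\epsilon(\eta)y,\qquad\mathbb E|\omega|^{1+2\gamma}\le C.$$
Take $\theta=\gamma\log y/(\epsilon(\eta)y)$. The inequality $e^z\le1+z+|z|^{1+2\gamma}e^{z^+}$ gives, for large $y$,
$$\mathbb E[e^{\theta\omega}]\le1-\theta\eta/2+C\theta^{1+2\gamma}y^\gamma\le1 .$$
By the maximal inequality for supermartingales, the partial sums from a given starting point exceed $\eta y$ with probability at most $e^{-\theta\eta y}=y^{-2K}$. Sum over the starting points. ∎

For $N-r+1\le j\le N$ put $c_j=\min_{0\le i<j}(j-i-\rho\bar p_i)$. By (3) and (4),
$$0\le1-\rho/j\le c_j\le1,\qquad c_{j+1}=\min\{c_j+1,1\}=1.\tag{10}$$
In particular $c:=c_{N-m+1}$ is positive, and $c=1$ at a critical load.

In the next two lemmas some jobs are *marked*. The sizes of marked jobs may be replaced by arbitrary values in $[0,\infty]$. Regularity always refers to the original sizes.

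**Lemma 5.** *Let the jobs $s,\dots,t-1$ form an $(\eta,y)$-regular block, with $\eta y\ge1$. Suppose that at most $l$ of them are marked, including all those larger than $\epsilon(\eta)y$. If $j-l\ge N-r+1$, then*
$$\Sigma_{j-l}(t)\le\big(\Sigma_j(s)-c_{j-l}(t-s)\big)^++C_0\eta(y+t-s),\tag{11}$$
*where $C_0\ge1$ depends only on $N$.*

*Proof.* We may assume $\Sigma_j(s)<\infty$. First let $l=0$. By (P2) it suffices to treat the $j$-server system. Apply Lemma 2 with
$$u=D,\qquad v(n)=\big(\Sigma_j(s)-c_j(n-s)\big)^+e_j,\qquad\delta=(N+1)\eta(y+t-s).$$
All job sizes are at most $\delta$. If $g_i(D)>\delta$ after each job of a sub-block $J$, then by (7) and (8) the increment of $Q_i(D)$ over $J$ is at most $-c_j|J|+\delta$. The increment of $Q_i(v)$ is at least $-c_j|J|$. So Lemma 2 applies, and its conclusion for $i=0$ is (11).

For general $l$, use this bound on each stretch between marked jobs. At a marked job, use (P3) to pass from $\Sigma_{j'}$ to $\Sigma_{j'-1}$. All drain rates are at least $c_{j-l}$, and the marked steps lose at most $l\le N\eta y$ units of drain. ∎

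**Lemma 6.** *There are $\epsilon_*\in(0,1)$ and events $\Omega_y$, with $\mathbb P(\Omega_y^c)\le Cy^{-K}$, on which the following holds. Suppose that every job $-n$, $n\geq 1$, with $B_{-n}>\epsilon_*(y+n)$ is marked.*

i) *If $\Sigma_j(-t)\le ct/2$, at most $l$ of the jobs $-t,\dots,-1$ are marked, and $j-l\ge N-m+1$, then $\Sigma_{j-l}(0)\le y$.*

ii) *If at most $l\le m-1$ jobs are marked, then $\Sigma_{N-l}(0)\le y$.*

*Proof.* Take $\eta=c/(18C_0)$ and $\epsilon_*=\epsilon(\eta)/2$. We may assume that $y$ is large. Let $\Omega_y$ be the event that, for every $i\ge0$, the jobs of age at most $2^iy$ form an $(\eta,2^iy)$-regular block. Lemma 4 gives the probability bound. Unmarked jobs in the $i$th block have size at most $\epsilon(\eta)2^iy$.

We prove i) by induction on $t$. If $t\le y$, then (11) gives $\Sigma_{j-l}(0)\le y/2+2C_0\eta y\le y$. If $t>y$, choose $i$ with $t\le2^iy<2t$, and let $t'=\lfloor t/2\rfloor\ge t/3$. Let $l'$ of the jobs $-t,\dots,-t'-1$ be marked. Then (11) gives
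$$\Sigma_{j-l'}(-t')\le3C_0\eta t\le ct'/2,\tag{12}$$
and the induction hypothesis applies at $t'$.

For ii), apply i) to the system started empty at time $-t$, and let $t\to\infty$. ∎

Since $\sum_n\bar F(\epsilon_*(y+n))\le CG(y)$, we obtain the following bound. If $l\le m-1$ prescribed jobs are given arbitrary sizes, then
$$\mathbb P(\Sigma_{N-l}(0)>y)\le CG(y).\tag{13}$$
The case $l=0$ shows that the steady state is finite.

For ages $\mathbf n=(n_1,n_2,\dots)$ with $n_1>n_2>\cdots$, and sizes $\mathbf b=(b_1,b_2,\dots)$, we write $\mathbb P_{\mathbf n,\mathbf b}$ for probabilities in the system where the size of job $-n_i$ is replaced by $b_i$. We call these jobs *planted*.

## Appendix B. Proof of Proposition 1

Part i) follows from Lemma 6 ii), because $W\le\Sigma_{N-m+1}(0)$. For the other parts we construct a fluid path, show that it approximates the queue, and integrate over the big jobs.

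**Step 1: the fluid path.** Fix $a_1>\dots>a_r>0$ and $y_1,\dots,y_r>0$. We construct an ordered path $v$ in $\mathbb R^N$ that starts at zero and receives a jump of size $y_i$ at time $-a_i$. Between jumps it is Lipschitz, and almost everywhere
$$\frac d{dt}Q_i(v)\ge\rho\bar p_i-(N-i),\quad\text{with equality if }g_i(v)>0.\tag{14}$$

Each jump is added to a zero coordinate, after which the vector is sorted. As long as the number $l$ of positive coordinates is at most $r-1$, each of them decreases at rate 1 until it reaches zero. For $i\ge N-l$ we have $\bar p_i=0$, so (14) holds with equality. For $i<N-l$ we have $g_i(v)=0$, and (14) follows from $c_{N-l}\ge0$.

It remains to define $v$ when the last jump leaves $r$ positive coordinates. These are $z_r=y_r$ and $z_i=y_i-a_i+a_r$ for $i<r$, with order statistics $z_{(1)}\le\dots\le z_{(r)}$. Let $t$ now denote the time since that jump, and put $\phi(w)=\sum_i(w-z_i)^+$. Define levels $f_L(t)$, $f_H(t)\ge z_{(1)}$ and $f_M(t)$ by
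$$\kappa f_L=(1-q)\rho t,\qquad\phi(f_H)=q\rho t,\qquad\kappa f_M+\phi(f_M)=\rho t .$$
If $\kappa=0$, omit $f_L$ and take $f_M=f_H$. Set
$$w_i=\min\{f_L,f_M\}\ \ (i\le\kappa),\qquad w_{\kappa+i}=\max\{z_{(i)},f_H,f_M\}\ \ (i\le r),\qquad v_i=(w_i-t)^+ .$$

The level $f_M$ lies between $f_L$ and $f_H$. Also $f_L$ is linear, $f_H$ is concave, and $f_L(0)<f_H(0)$, so these two levels cross at most once. Before the crossing, the moving coordinates of $w$ form a group at level $f_L$ and, if $q>0$, a group at level $f_H$. After it they form one group at level $f_M$.

Each group moves at $\rho$ times the average of $p_i$ over its indices. All other coordinates stand still and have $p_i=0$. As $p_i$ is non-increasing, we get $\frac d{dt}Q_i(w)\ge\rho\bar p_i$, with equality if $i=0$ or $g_i(w)>0$.

Finally, $\dot w_i\le1$ wherever $w_i\le t$. For $i\le\kappa$ this holds because $w_i$ is concave with $w_i(0)=0$. For $i>\kappa$ it holds because $\dot w_i\le\max\{q\rho,\rho/(\kappa+1)\}\le1$. Thus $\dot v_i\ge\dot w_i-1$, with equality where $v_i>0$, and (14) follows.

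Let $\Psi(a,y)=\sum_ip_i1\{v_i>1\}$, evaluated at time 0. If some $z_i\le0$, then fewer than $d$ coordinates are positive, so $\Psi=0$. Otherwise put $t=a_r$. The inequalities $f_L>1+t$, $f_H>1+t$ (for $q>0$) and $f_M>1+t$ are equivalent to $\zeta>0$, $\chi>0$ and $\zeta+\chi>0$, respectively. Since $I\le\kappa+1$ and $p_{\kappa+1}=q$, we get $\Psi(a,y)=\psi(t,z)$.

**Step 2: approximation.** Let $x\to\infty$, with $n_i/x\to a_i$ and $b_i/x\to y_i$. We claim that $D(0)/x\to v(0)$ in $\mathbb P_{\mathbf n,\mathbf b}$-probability.

The vector $D(-n_1)$ has the steady-state distribution, so it is $o(x)$ in probability. By the law of large numbers, the sums of $B_n1\{I_n>i\}$ and of $A_n$ deviate from their means by $o(x)$ in probability, uniformly over sub-blocks of the last $n_1$ jobs. In particular all original sizes and interarrival times in this block are $o(x)$.

On the stretch after a planted job, compare $D$ with the corresponding piece of $v$, scaled by $x$ in time and space and sampled at integer times. Use Lemma 2 in both directions, with a tolerance $\delta$ that is $o(x)$ and tends to infinity.

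* For $u=D$, its hypothesis follows from the equality in (7) and the inequality in (14).
* For $u$ equal to the scaled fluid path, a gap larger than $\delta$ at an integer time is positive during the preceding time unit, by the Lipschitz property. The hypothesis then follows from the equality in (14) and the inequality in (7).

So an error $o(x)$ at the start of a stretch remains $o(x)$ throughout it. Each piece of $v$ extends continuously beyond its end, so the $o(x)$ mismatch in the lengths of the stretches does not matter.

The $i$th planted job joins a server of rank at most $N-d+1\le N-i+1$. The fluid workload at that rank is zero, so the jump matches that of $v$ up to $o(x)$. Induction over the planted jobs proves the claim.

Since $v(0)$ is homogeneous of degree one in $(a,y)$, the sets $\{v_i(0)=1\}$ are Lebesgue-null. Hence $\mathbb P_{\mathbf n,\mathbf b}(W>x)\to\Psi(a,y)$ for almost every $(a,y)$, along any such sequence.

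**Step 3: integration.** We have
$$\mathbb P(W>x,E_{\delta,T})=\sum_{Tx\ge n_1>\dots>n_r\ge1}\ \int_{b_i>\delta(x+n_i)}\mathbb P_{\mathbf n,\mathbf b}(W>x,\text{ no other job is }\delta\text{-big})\prod_iF(db_i).$$
The probability that another job is $\delta$-big is $O(G(x))$, uniformly in $\mathbf n$ and $\mathbf b$.

Consider the measure $G(x)^{-1}\sum_n\mathbb P\big((n/x,B/x)\in\cdot\big)$ on the set $\{0<a\le T,\ y>\delta(1+a)\}$. By regular variation it converges weakly to $\alpha\nu y^{-\nu-1}\,da\,dy$. Step 2 and the extended continuous mapping theorem now give
$$C_{\delta,T}=\int_{T>a_1>\dots>a_r>0,\ \ y_i>\delta(1+a_i)}\Psi(a,y)\prod_{i=1}^r\alpha\nu y_i^{-\nu-1}\,dy_i\,da_i .$$
Let $\delta\downarrow0$ and $T\uparrow\infty$, and change variables from $y$ to $z$. Removing the order among $a_1,\dots,a_{r-1}$ gives a factor $1/(r-1)!$. For $i<r$, integrating over $a_i>t=a_r$ turns $\alpha\nu(z_i+a_i-t)^{-\nu-1}$ into $\alpha z_i^{-\nu}$. The result is (5), which proves ii).

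For iii), a union bound gives
$$\mathbb P(\{\mathcal N_\delta\ge r\}\setminus E_{\delta,T})\le CG(x)^{r+1}+CG(x)^{r-1}G(Tx),$$
with $C$ independent of $T\ge1$. The upper limit in iii) is thus at most $C_{\delta,T}+CT^{-\alpha}$, which is finite. Let $T\to\infty$. ∎

## Appendix C. Proofs of Propositions 2–4

Throughout, the load is critical and (6) holds. Thus $N-m+1=k+1$, $N-r+1=k$, and $W\le D_k(0)$.

*Proof of Proposition 2.* Choose $\eta$ with $C_0\eta(1+T)\le1/2$, and put $\delta=\min\{\epsilon(\eta),\epsilon_*/2\}/(1+T)$. Outside an event of probability $O(x^{1-K})=o(G(x)^{m+1})$, the following all hold:

* the event $\Omega_x$;
* the event $\Omega_{x/2}$ shifted to time $-n$, for every $n\le Tx$;
* the jobs of age at most $Tx$ form an $(\eta,x)$-regular block.

Suppose in addition that $W>x$, $\Theta\le Tx$ and $\mathcal N_\delta\le m$. By Lemma 6 ii), at least $m$ jobs are $\epsilon_*$-big. These jobs are persistent, and they are exactly the $\delta$-big jobs. So the youngest of them has age $n\le\Theta\le Tx$.

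A job of age $n+j$ that is not $\delta$-big has size at most $\epsilon_*(x/2+j)$. Lemma 6 ii) at time $-n$ therefore gives $\Sigma_{k+1}(-n)\le x/2$. All jobs of age less than $n$ have size at most $\epsilon(\eta)x$. Lemma 5, with job $-n$ marked, now gives $W\le\Sigma_k(0)\le x$. This is a contradiction. ∎

The next lemma shows that $k$ critically loaded servers behave like one server of speed $k$. This is familiar from heavy-traffic theory [11], but we need a quantitative error bound. We write $e(x,n)$ for any quantity of the form $CG(x)+o(1)\,n\bar F(x)$, where $o(1)\to0$ as $x\to\infty$, uniformly in $n$.

**Lemma 7.** *Let $\tilde D$ be the $k$-server system started empty at time 0. For each $\eta>0$ and all $n\le x^K$,*
$$\mathbb P\Big(\max_i|\tilde D_i(n)-Z_n/k|>\eta x\Big)\le e(x,n).$$

*Proof.* For $k=1$ we have $\tilde D_1=Z$. Let $k\ge2$ and put $a=\frac12\min_{0<i<k}(k-i-k\bar p_i)$. Since $d\ge2$, the strict form of (3) gives $a>0$. Take $\eta'\in(0,1)$ with $(k+1)\eta'\le a$. By Lemma 4 we may assume that the jobs $0,\dots,n-1$ form an $(\eta',x)$-regular block satisfying (9).

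We pass the large jobs through a buffer that releases work at rate $a$. With $\check B=B-\hat B$ and $Y_0=U_0=0$, define
$$Y_{s+1}=(Y_s+\check B_s-a)^+,\qquad o_s=Y_s+\check B_s-Y_{s+1}\in[0,a],\qquad U_{s+1}=(U_s+\hat B_s+o_s-kA_s)^+ .$$
Apply Lemma 2 with $u=\tilde D$, $v(s)=(U_s/k)\mathbf 1+Y_se_k$ and $\delta=2\eta'x$. Over a sub-block $J$, the increment of $Q_i(v)$ is at least
$$\sum_J\big[(1-i/k)\hat B+\check B-(k-i)A-(i/k)o\big].$$
If $g_i(\tilde D)>\delta$ after each job of $J$, then by Lemma 3 the increment of $Q_i(\tilde D)$ is at most
$$\sum_J\big[\hat B1\{I>i\}+\check B-(k-i)A\big].$$
The second sum minus the first is zero for $i=0$. For $i\ge1$, by (8), it is at most $-2a|J|+2\eta'(x+|J|)+a|J|\le\delta$. So Lemma 2 applies and gives
$$\tilde D_k(n)\le U_n/k+Y_n+4k^2\eta'x.\tag{15}$$

By Lindley's formula there are $s'\le s\le n$ such that
$$U_n=\sum_{s\le j<n}\xi_j+Y_s-Y_n,\qquad Y_s=\sum_{s'\le j<s}(\check B_j-a).$$
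Using (8) and (9), we get
$$U_n\le\sum_{s'\le j<n}\xi_j+\sum_{s'\le j<s}(kA_j-\hat B_j-a)\le Z_n+(k+1)\eta'x .$$
Also $\sum_i\tilde D_i(n)\ge Z_n$, by (7) with $i=0$. Together with (15), this shows that on $\{Y_n=0\}$ every $\tilde D_i(n)$ is within $\eta x$ of $Z_n/k$, provided $\eta'$ is small enough.

Finally, $Y_n>0$ implies $o_{n-1}=a$, and $\mathbb E[Y_{n-1}]\le\mathbb E[Y_n]$. Hence $a\,\mathbb P(Y_n>0)\le\mathbb E[o_{n-1}]\le\mathbb E[\check B]\le CG(x)$. ∎

**Lemma 8.** *Let $\eta\in(0,1/4)$. Plant $m$ jobs, the youngest of which has age $n=n_m\in[2x/\eta,\,x^K]$. For large $x$ the following bounds hold, uniformly in $\mathbf n$ and $\mathbf b$.*

i) *$\mathbb P_{\mathbf n,\mathbf b}(W>x)\le\mathbb P(Z_{n-1}>(1-\eta)kx)+e(x,n)$.*

ii) *If $b_i>(1+2\eta)n_i$ for all $i$, then $\mathbb P_{\mathbf n,\mathbf b}(W>x)\ge\mathbb P(Z_{n-1}>(1+\eta)kx)-e(x,n)$.*

iii) *If $b_i\le(1-\eta)n_i$ for some $i$, then $\mathbb P_{\mathbf n,\mathbf b}(W>x)\le CG(x)$.*

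*Proof.* Let $\tilde D$ be the state at time 0 of the $k$-server system started empty at time $-n+1$.

i) By (13) at time $-n$ and (P3), we have $\Sigma_k(-n+1)\le\Sigma_{k+1}(-n)\le\eta x/2$, except with probability $CG(x)$. Then $W\le\tilde D_k+\eta x/2$ by (P1) and (P2). Apply Lemma 7 with $\eta/2$.

ii) Put $h_j=2x+A_{-j}+\dots+A_{-1}$, with $h_0=2x$. By (2), the capped vector $\min\{D(-j+1),h_{j-1}\}$ depends on $D(-j)$ and $B_{-j}$ only through their minima with $h_j$.

By Lemma 4 with $y=n_i$ and accuracy $\eta/2$, we have $h_{n_i}\le2x+(1+\eta)n_i<b_i$ for all $i$, except with probability $CG(x)$. In that case, replacing every $b_i$ by $\infty$ does not change whether $W>x$. After this replacement the top $m$ workloads are infinite from time $-n+1$ on. So $W\ge\tilde D_1$ by (P1) and (P2). Apply Lemma 7.

iii) Let $L=n_i$ and $t=\lfloor\eta L/2\rfloor$, and take $\eta'=\eta/(16C_0)$. By (13) and Lemma 4, the following hold except with probability $CG(L)\le CG(x)$:

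* $\Sigma_{N-i+1}(-L)\le\eta'L$;
* the jobs $-L+1,\dots,-t-1$ form an $(\eta',L)$-regular block;
* the original sizes in this block are at most $\epsilon(\eta')L$.

Then $\Sigma_{N-i+1}(-L+1)\le(1-\eta+\eta')L\le L-t-1$, by (P3). Mark the $l$ planted jobs in the block, and put $j=N-i+1-l$. Since $j\ge k+1$, the drain rate in Lemma 5 is 1. That lemma gives $\Sigma_j(-t)\le2C_0\eta'L\le t/2$.

There are $m-i-l=j-(k+1)$ planted jobs of age at most $t$. Mark them and apply Lemma 6 i) with $y=x$. This gives $W\le\Sigma_{k+1}(0)\le x$, unless $\Omega_x$ fails or some job was $\epsilon_*$-big originally. These exceptions have probability at most $CG(x)$. ∎

*Proof of Proposition 3.* Let $O_{\mathbf n}$ be the event that no unplanted job older than $n_m$ is persistent. Then $\mathbb P(O_{\mathbf n}^c)\le CG(n_m)$, and
$$\mathbb P(W>x,\Theta>Tx)=\sum_{n_1>\dots>n_m>Tx}\ \int_{b_i>\epsilon_*n_i}\mathbb P_{\mathbf n,\mathbf b}(W>x,O_{\mathbf n})\prod_iF(db_i).\tag{16}$$
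For fixed $\theta>0$ and $n_m=n\to\infty$,
$$\sum_{n_1>\dots>n_{m-1}>n}\ \prod_{i=1}^m\bar F(\theta n_i)\sim\theta^{-m\nu}\mu(n).\tag{17}$$
We also use
$$\sum_{n>t}\mu(n)\sim\frac{G(t)^m}{m!},\qquad n\mu(n)\sim\frac{m\alpha}{m!}G(n)^m,\qquad G(x)^{m+1}+G(1/\bar F(x))^m\le CH(x).\tag{18}$$

Fix $M\ge1$. By (17) and (18), the terms with $n_m>M/\bar F(x)$ contribute at most $CM^{-m\alpha}H(x)$, both to (16) and to $\Phi_T$. Lemma 8 applies to the remaining terms.

For the upper bound, use Lemma 8 i) where all $b_i>(1-\eta)n_i$, and Lemma 8 iii) elsewhere. For the lower bound, keep only the region where all $b_i>(1+2\eta)n_i$. There, use Lemma 8 ii) and subtract $\mathbb P(O_{\mathbf n}^c)$. By (17), this produces the stated multiples of $\Phi_T$. By (18), the errors sum to at most
$$C\sum_{Tx<n\le M/\bar F(x)}\mu(n)\,e(x,n)\le CG(x)G(Tx)^m+o(H(x))\le\big(CT^{-m\alpha}+o(1)\big)H(x).$$
None of the constants $C$ depends on $T$ or $M$. Taking $M=T$ completes the proof. ∎

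**Lemma 9.** *For each $\eta>0$ there is $C_\eta$ such that, for all large $y$ and all $n$,*
$$|\mathbb P(Z_n>y)-n\bar F(y)|\le\eta\,n\bar F(y)+C_\eta(n\bar F(y))^2+C_\eta(n/\tau(y))^K .$$

*Proof.* The variable $Z_n$ is distributed as the maximum of the first $n$ partial sums of the $\xi_j$, including the empty sum. By (6), $\mathbb P(\xi>y)\sim\mathbb P(|\xi|>y)\sim\bar F(y)$.

Fix a small $\delta>0$. Call an increment *large* if $|\xi_j|>\delta y/(4K)$, and let $\hat S$ be the walk with its large increments set to zero. The increments of $\hat S$ have mean $O(y/\tau(y))$ and variance $O(y^2/\tau(y))$.

Freedman's inequality [8] implies the following. If independent centered increments are bounded by $a$ in absolute value and have total variance at most $s$, then their partial sums exceed $z$ in absolute value with probability at most $2(es/(az))^{z/a}$. Take $z=\delta y/2$ and $a=z/K$. When $n/\tau(y)$ is below a small constant, the total drift of $\hat S$ is at most $z$, so
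$$\mathbb P\Big(\max_{j\le n}|\hat S_j|>\delta y\Big)\le C(n/\tau(y))^K .$$
For other $n$ this bound holds trivially after enlarging $C$.

Two or more large increments occur with probability at most $C(n\bar F(y))^2$. Outside these two events, the maximum of the original walk exceeds $y$ if some $\xi_j>(1+\delta)y$, and only if some $\xi_j>(1-\delta)y$. These events have probabilities $n\mathbb P(\xi>(1\pm\delta)y)+O((n\bar F(y))^2)$. Choose $\delta$ small in terms of $\eta$. ∎

*Proof of Proposition 4.* Write $\tau=\tau(y)$, and split the sum $\Phi_T$ at $n=\delta\tau$. By the functional limit theorem and (18), the terms with $n>\delta\tau$ contribute $(J_\delta+o(1))G(\tau)^m/m!$, where
$$J_\delta=\int_\delta^\infty\mathbb P(t^{1/\beta}\bar X>1)\,m\alpha\,t^{-m\alpha-1}\,dt\ \uparrow\ \mathbb E\big[\bar X^{\beta m\alpha}\big]\qquad(\delta\downarrow0).$$
By Lemma 9, (18) and the bound $\tau\bar F(y)\le1$, the other terms contribute
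$$(1+\theta_1)L+\theta_2G(\tau)^m,\qquad L=\frac{m\alpha}{m!}\,\bar F(y)\int_{Tx}^{\delta\tau}G(t)^m\,dt,$$
where $\limsup_x|\theta_1|\le\eta+C_\eta\delta$ and $\limsup_x|\theta_2|\le C_\eta\delta^{K-m\alpha}$. In each case below we let $x\to\infty$, then $\delta\to0$, and then $\eta\to0$.

i) Here $\nu<2$, so $\tau=1/\bar F(y)$. Karamata's theorem gives $L=O(\delta^{1-m\alpha})G(\tau)^m$, and shows that $H(x)$ is of the same order as $G(\tau)^m$. Since $\nu m<m+1$, also $G(x)^{m+1}=o(H(x))$.

ii) Now $G^m$ has index $-1$, so $\int_t^{Mt}G^m\sim tG(t)^m\log M$ for every $M>1$. It follows that $G(x)^{m+1}$ and $G(1/\bar F(x))^m$ are both $o(H(x))$. It also follows that changing the integration limits in $H$ by constant factors alters $H$ only by $o(H)$. In particular $H$ is regularly varying with index $-\nu$.

If $m\ge2$, then $\nu<2$. Hence $L\sim\lambda^{-\nu}H(x)/m!$ and $G(\tau)^m=o(H(x))$. If $m=1$, then $\nu=2$, and Potter's bounds give
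$$\bar F(y)\int_{\delta\tau}^{1/\bar F(x)}G(t)\,dt\le C\,G(\tau)\big(\tau\bar F(x)\big)^{1/2}=o(G(\tau)).$$
So $L=(1+o(1))\lambda^{-\nu}H(x)+o(G(\tau))$, and the claim follows.

iii) Karamata's theorem gives $H(x)=O(G(x)^{m+1})$, and $L\le CT^{1-m\alpha}G(x)^{m+1}$ for large $x$. If $m\ge2$, then $\beta m>m+1$, so $G(\tau)^m=o(G(x)^{m+1})$. If $m=1$, the terms of order $G(\tau)$ add up to $(1+o(1))V(y)$. ∎
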